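\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Elementary bounds on the spectral gap]{Elementary bounds on the
spectral gap of regular and disordered harmonic networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

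\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Becker and Menegaki on
the spectral gap of a harmonic network of side length $N$ with Langevin baths
on its boundary. The gap has order $N^{-3}$ for the homogeneous chain, and it
is exponentially small in every dimension if the pinning has a strong impurity
or is random. The proof uses no scattering matrix, no Minami estimate and no
theorem on Anderson localization. Two lower bounds in the original statement,
those for two damped particles in dimension $d\ge2$, are false: the gap is
zero. We prove all the other assertions, and we show that the two rates in
question are those of the mode of highest frequency. For friction on two
opposite faces we improve the bound $N^{-5/2}$ to the sharp order $N^{-3}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The relaxation rate of a harmonic network coupled to heat baths is the smallest
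real part of an eigenvalue of its non self-adjoint drift matrix. Becker and
Menegaki \cite[Theorem 1]{BM} described how this rate depends on the size of
the network.\footnote{All references to \cite{BM} are to the arXiv version of
September 2020.} We reprove their theorem, with one necessary correction, by
testing the eigenvalue equation against suitable vectors and by a maximum
principle.

\subsection{Description of the model}
Let $N\ge2$ and $d\ge 1$. The particles sit on $\Lambda=[N]^d$, where
$[N]=\{1,\dots,N\}$, or, in the disordered case, on
$\Lambda=\{-N,\dots,N\}^d$. We put $n=|\Lambda|$ and write $x\sim y$ if
$\|x-y\|_1=1$. The number of neighbours of $x$ in $\Lambda$ is $\deg x$, and
$\partial\Lambda=\{x:\deg x<2d\}$. All particles have mass $m>0$, all bonds
have strength $\xi>0$, and the particle at $x$ is pinned with strength
$\eta_x>0$. The forces are given by the Schr\"odinger operator
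\[
B=\xi L+\diag(\eta_x),\qquad (Lu)(x)=\sum_{y\sim x}\bigl(u(x)-u(y)\bigr).
\]
Let $\Gamma=\diag(\gamma_x)\ge0$ be the friction matrix, and let
$I=\{x:\gamma_x>0\}$ be the set of damped particles. With temperatures $T_x>0$
and independent Wiener processes $W_x$, the dynamics is
\[
dq_x=m^{-1}p_x\,dt,\qquad
dp_x=-(Bq+\Gamma p)_x\,dt+\sqrt{2m\gamma_xT_x}\,dW_x .
\]
As in \cite[Section 2]{BM}, the \emph{spectral gap} is
\[
\lambda_S=\min\{\Re\lambda:\lambda\in\Spec M\},\qquad
M=\begin{pmatrix}\Gamma&-m^{-1}\\ B&0\end{pmatrix}.
\]
When it is positive, this number is the spectral gap of the generator in $L^2$
of the steady state \cite{MPP}. We only work with the matrix $M$.

\subsection{State of the art and motivation}
The model goes back to Rieder, Lebowitz and Lieb \cite{RLL}. For the
homogeneous chain, Menegaki \cite{Me} obtained a relaxation rate of order
$N^{-3}$ from a Lyapunov matrix equation, and Lu \cite{Lu} recently deduced
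from her construction a decay estimate with a prefactor independent of $N$.
These works control more than the spectrum, but only concern $d=1$.

The proof in \cite{BM} reduces the eigenvalue problem to a Wigner matrix of
size $|I|$, expands this matrix in the eigenvectors of $B$, and applies a scalar
or matrix Rouch\'e theorem in each scenario. The method is developed further in
\cite{BMY}. For an impurity it also needs the Combes--Thomas estimate and a
comparison of eigenvectors in finite and infinite volume. For disorder it needs
Minami's estimate and Anderson localization \cite{FS,DK}. We know of no other
proof covering all three scenarios. Our aim is to avoid these tools, and every
estimate that we use is proved below.

\smallsection{Ingredients and their origin}
The polynomial bounds come from Vieta's formulas \eqref{eq:vieta}. The first of
them, like the trace bound, is already used in \cite[Proposition 2.2]{BM}. Our
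lower bound is a quantitative form of the Hautus test \cite{Ha}. That multiple
eigenvalues prevent a grid from being controlled from few sites is known in
control theory \cite{NP}.

The exponential bounds come from a resolvent inequality of Davies and Simon
\cite[Theorem 6.3]{DS}, which we reprove with a worse constant. The idea of
using it to pass from localized trial vectors to eigenvalues is also theirs; they
applied it to random orthogonal polynomials. It makes level spacing irrelevant.
In the disordered case the trial vectors come from the fractional moment and
decoupling method of Aizenman and Molchanov \cite{AM}, see also \cite{Ai}. At a
band edge and for arbitrary disorder, that method is usually combined with
Lifshitz tails and a finite-volume criterion \cite{ASFH}. We observe that a
continuous density vanishes at the edge of its support, so that a single
decoupling step with exponent close to $1$ is enough.

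\subsection{Main results}

\begin{theo}\label{theo:main}
One always has $0\le\lambda_S\le\tr\Gamma/(2n)$, so the gap closes if the total
friction is bounded. Suppose from now on that $I\subset\partial\Lambda$ and
$\gamma_x\le\gamma_+$ for all $x$.
\begin{itemize}
\item \emph{(Homogeneous network)} Let $\eta_x=\eta$ for all $x$. Then
$\lambda_S\lesssim N^{-3}$. Moreover:
\begin{enumerate}
\item[(a)] If $I\subset\{x:x_1\in\{1,N\}\}$ and $\gamma_x\ge\gamma_->0$
whenever $x_1=1$, then $\lambda_S\asymp N^{-3}$. This includes the chain damped
at one or both ends.
\item[(b)] If $d\ge2$ and $|I|\le N-2$, then $\lambda_S=0$.
\item[(c)] Let $\gamma_x\ge\gamma_->0$ on $I$ and let $N$ be large. Among the
eigenvalues of $M$ with positive imaginary part there is a unique one of largest
modulus, $\lambda_{\rm top}$. With $k=\lceil N/2\rceil$,
\[
\Re\lambda_{\rm top}\asymp
\begin{cases}
N^{-3d}, & I=\{(1,\dots,1),(N,\dots,N)\},\\
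N^{-3-(d-1)}, & I=\{(1,k,\dots,k),(N,k,\dots,k)\}.
\end{cases}
\]
\end{enumerate}
\item \emph{(Impurity)} Let $o=(\lceil N/2\rceil,\dots,\lceil N/2\rceil)$ and
$\varepsilon>0$. If $\eta_o+2d\xi+\varepsilon\le\eta_x$ for all $x\ne o$, then
$\lambda_S\lesssim e^{-cN}$.
\item \emph{(Disorder)} Let the $\eta_x$ be independent with a common density
$\rho\in C_c(0,\infty)$. Then $\PP(\lambda_S>e^{-cN})\le e^{-cN}$ for large
$N$. In particular, almost surely $\lambda_S\le e^{-cN}$ for all but finitely
many $N$.
\end{itemize}
\end{theo}

\smallsection{Comparison with the original statement}
Theorem \ref{theo:main} contains the general assertion of
\cite[Theorem 1]{BM} and its impurity and disorder cases. Our condition on
$\eta_o$ is the one by which \cite[Proposition 3.6]{BM} specifies
``sufficiently small''. The homogeneous case of \cite{BM} has three items.
Item (3), the bound $N^{-5/2}$ for two opposite edges of a square, is improved
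here to $N^{-3}$, which is sharp by (a). Items (1) and (2) state that
$\lambda_S$ itself has the orders displayed in (c). For $d=1$ this is (a). For
$d\ge2$, part (b) gives $\lambda_S=0$ as soon as $N\ge4$. Thus their upper
bounds hold, and \emph{their lower bounds are false for $d\ge2$}. These are the
only assertions of \cite[Theorem 1]{BM} that we do not prove. The argument given
for them inspects only a small disc around the highest frequency, and (c) shows
that the rates are correct there.

\smallsection{Open questions}
\begin{itemize}
\item For which sets $I\subset\partial\Lambda$ does the homogeneous network
have a gap of order $N^{-3}$?
\item Is there an equally short proof for discontinuous densities, such as the
uniform one? These lie outside the hypothesis of \cite[Theorem 1]{BM}, and
Lemma \ref{lemm:dec} uses that $\rho$ tends to zero at the lower end of its
support.
\end{itemize}

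\smallsection{Notation}
We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ for
$f\lesssim g\lesssim f$. Constants $c,C>0$ may depend on
$d,m,\xi,\eta,\gamma_\pm,\varepsilon,\rho$, but not on $N$. Inner products are
linear in the first argument, and $\|\cdot\|$ is the $\ell^2$ norm or the
associated operator norm. Distances in $\Lambda$ are graph distances.

\section{Mathematical preliminaries}

We have $\det(\lambda-M)=\det(\lambda^2-\lambda\Gamma+B/m)$. After dividing
$\lambda$ and $\Gamma$ by $\sqrt{\xi/m}$, and the $\eta_x$ by $\xi$, we may and
do assume that $m=\xi=1$. So $\lambda\in\Spec M$ if and only if there is $u$
with
\begin{equation}\label{eq:pencil}
(\lambda^2-\lambda\Gamma+B)u=0,\qquad\|u\|=1 .
\end{equation}

\begin{prop}\label{prop:basic}
Let $(\lambda,u)$ solve \eqref{eq:pencil}. If $\lambda$ is real, then
$\lambda\|\Gamma\|\ge\min_x\eta_x$. Otherwise
\begin{equation}\label{eq:vieta}
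2\Re\lambda=\langle\Gamma u,u\rangle,\qquad|\lambda|^2=\langle Bu,u\rangle .
\end{equation}
Moreover, $0\le\lambda_S\le\tr\Gamma/(2n)$.
\end{prop}

\begin{proof}
The number $\lambda$ is a root of the real polynomial
$z^2-\langle\Gamma u,u\rangle z+\langle Bu,u\rangle$. A real root satisfies
$\lambda\langle\Gamma u,u\rangle\ge\langle Bu,u\rangle\ge\min_x\eta_x>0$. If
$\lambda$ is not real, the other root is $\bar\lambda$, which gives
\eqref{eq:vieta}. Hence the $2n$ eigenvalues of $M$ have nonnegative real
parts, and these add up to $\tr M=\tr\Gamma$.
\end{proof}

The following maximum principle is our only source of exponential decay.

\begin{lemm}\label{lemm:max}
Let $t>0$, $\emptyset\neq S\subset\Lambda$ and $f:\Lambda\to[0,\infty)$. If
$(\deg x+t)f(x)\le\sum_{y\sim x}f(y)$ for all $x\notin S$, then
\[
f(x)\le\theta_t^{\dist(x,S)}\max f,\qquad\text{where }\theta_t=\frac{2d}{2d+t}.
\]
\end{lemm}

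\begin{proof}
Every $x\notin S$ has a neighbour $y$ with $f(x)\le\theta_tf(y)$. Starting from
$x$, this step can be taken $\dist(x,S)$ times.
\end{proof}

\section{Proofs of the main results}

\subsection{Reduction to the Schr\"odinger operator}
Two lemmas bound $\lambda_S$ from above in terms of $B$. The first loses a
factor $n$, which is harmless for exponential bounds.

\begin{lemm}[Trial vectors]\label{lemm:trial}
For every $E>0$ and $u\in\CC^\Lambda$,
\[
\lambda_S\|u\|\le4n\bigl(E^{-1/2}\|(B-E)u\|+\|\Gamma u\|\bigr).
\]
\end{lemm}

\begin{proof}
We may assume $\lambda_S>0$. Conjugation by $1\oplus B^{-1/2}$ turns $M$ into
\[
\Omega=\begin{pmatrix}\Gamma&-B^{1/2}\\B^{1/2}&0\end{pmatrix}.
\]
Put $\lambda=i\sqrt E$ and $R=(\Omega-\lambda)^{-1}$. The $2n$ eigenvalues of
$R$ have modulus at most $1/\lambda_S$, and
$X=\frac12(R+R^*)=R(\Gamma\oplus0)R^*$ is nonnegative. Therefore
\[
\|R\|^2\le\tr RR^*=2\tr X^2-\Re\tr R^2\le2(\tr X)^2+|\tr R^2|
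\le\frac{8n^2+2n}{\lambda_S^2},
\]
so $\|R\|\le4n/\lambda_S$. The vector $z=(\lambda u,B^{1/2}u)$ satisfies
$\|z\|\ge\sqrt E\|u\|$ and $(\Omega-\lambda)z=(\lambda\Gamma u-(B-E)u,0)$. Now
use $\|z\|\le\|R\|\,\|(\Omega-\lambda)z\|$.
\end{proof}

The second lemma has no such loss, but applies only to the highest mode.

\begin{lemm}[Highest mode]\label{lemm:top}
Let $\omega^2>\omega^2-\delta$ be the two largest eigenvalues of $B$, counted
with multiplicity, where $\omega>0$. Let $v$ be a unit eigenvector for
$\omega^2$, and put $g=\langle\Gamma v,v\rangle$. If $2\omega g<\delta$, then
$M$ has exactly one eigenvalue $\lambda_{\rm top}$ in
\[
U=\{\lambda:\Im\lambda>0,\ |\lambda|^2>\omega^2-\delta/2\},
\]
and $\Re\lambda_{\rm top}\le g$.
\end{lemm}

\begin{proof}
Let $(\lambda,u)$ solve \eqref{eq:pencil} with $\lambda\in U$. Put
$r=\Re\lambda$ and $\zeta=\omega^2-|\lambda|^2$, and write $u=\alpha v+w$ with
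$w\perp v$. By \eqref{eq:vieta},
\begin{equation}\label{eq:zeta}
\delta/2>\zeta=\langle(\omega^2-B)w,w\rangle\ge\delta\|w\|^2 ,
\end{equation}
so $|\lambda|\le\omega$ and $|\alpha|^2>1/2$. Testing \eqref{eq:pencil} against
$v$ gives $(\lambda^2+\omega^2)\alpha=\lambda\langle\Gamma u,v\rangle$. By
Cauchy--Schwarz and \eqref{eq:vieta}, $|\langle\Gamma u,v\rangle|^2\le2rg$.
Hence
\begin{equation}\label{eq:key}
\zeta^2+4\omega^2r^2=|\lambda^2+\omega^2|^2\le4\omega^2rg .
\end{equation}
It follows that $r\le g$ and $\zeta^2\le4\omega^2r(g-r)\le\omega^2g^2$. So every
eigenvalue in $U$ lies in the compact set
\[
K=\{\lambda:\Im\lambda\ge0,\ 0\le\Re\lambda\le g,\
0\le\omega^2-|\lambda|^2\le\omega g\}.
\]
Since $2\omega g<\delta<\omega^2$, the points of $K$ satisfy
$|\lambda|^2>\omega^2-\delta/2>g^2$. Thus $K\subset U$.

Now replace $\Gamma$ by $\tau\Gamma$, with $0\le\tau\le1$. This does not
increase $g$, so no eigenvalue ever lies in $U\setminus K$. The eigenvalues are
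continuous in $\tau$, so their number in the open set $U$ is constant. At
$\tau=0$ there is exactly one, namely $i\omega$.
\end{proof}

\subsection{One-dimensional homogeneous chain}
Let $L_1$ be the operator $L$ on $[N]$. Its eigenvalues are
$\mu_j=4\sin^2\frac{\pi j}{2N}$, $0\le j<N$, with unit eigenvectors $\psi_j(k)$
proportional to $\cos\frac{\pi j(k-1/2)}{N}$. In particular,
\begin{equation}\label{eq:modes}
\mu_{N-1}-\mu_{N-2}\asymp4-\mu_{N-1}\asymp N^{-2},\qquad
|\psi_{N-1}(k)|^2=\frac2N\sin^2\frac{\pi(k-\frac12)}N .
\end{equation}
The last quantity has order $N^{-3}$ for $k\in\{1,N\}$. The next lemma shows
that no approximate eigenvector is much smaller at the end of the chain.

\begin{lemm}\label{lemm:obs}
Let $E\in\RR$ and $(L_1-E)u=f_0+f_1$, with $f_0$ supported in $\{1,N\}$. Then
\begin{equation}\label{eq:obs}
\|u\|^2\le12N^3\bigl(|u(1)|^2+\|f_0\|^2+N\|f_1\|^2\bigr).
\end{equation}
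\end{lemm}

\begin{proof}
Put $f=f_0+f_1$. Since $\|u\|^2\le N\|u\|_\infty^2$ and
$\|f\|_1\le\sqrt2\|f_0\|+\sqrt N\|f_1\|$, it suffices to show that
\begin{equation}\label{eq:sup}
\|u\|_\infty\le2N|u(1)|+N\|f\|_1 .
\end{equation}
If $0\le E\le4$, write $2-E=2\cos\vartheta$. Let
$s_k=\sin(k\vartheta)/\sin\vartheta$, extended continuously in $\vartheta$, so
that $|s_k|\le k$. With $u(0)=u(1)$ we have
$u(k+1)=(2-E)u(k)-u(k-1)-f(k)$ for $1\le k<N$. The solution of this recursion
is
\[
u(k)=(s_k-s_{k-1})u(1)-\sum_{1\le j<k}s_{k-j}f(j),
\]
which gives \eqref{eq:sup}.

If $E<0$ or $E>4$, we use, respectively,
\[
\langle L_1u,u\rangle=\sum_{k<N}|u(k+1)-u(k)|^2,\qquad
\langle(4-L_1)u,u\rangle\ge\sum_{k<N}|u(k+1)+u(k)|^2 .
\]
In both cases
$\sum_{k<N}(|u(k+1)|-|u(k)|)^2\le|\langle f,u\rangle|\le\|f\|_1\|u\|_\infty$.
By Cauchy--Schwarz,
\[
\|u\|_\infty\le|u(1)|+\bigl(N\|f\|_1\|u\|_\infty\bigr)^{1/2}
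\le|u(1)|+\tfrac12N\|f\|_1+\tfrac12\|u\|_\infty ,
\]
and \eqref{eq:sup} follows again.
\end{proof}

\begin{prop}[Homogeneous chain]\label{prop:chain}
Let $d=1$, $\eta_x=\eta$, $I\subset\{1,N\}$, $\gamma_1\ge\gamma_-$ and
$\gamma_1,\gamma_N\le\gamma_+$. Then $\lambda_S\asymp N^{-3}$.
\end{prop}

\begin{proof}
\emph{Upper bound.} In Lemma \ref{lemm:top} we have $\omega\lesssim1$,
$\delta\asymp N^{-2}$ and $g\lesssim N^{-3}$, by \eqref{eq:modes}. So
$\lambda_S\le g$ for large $N$. The trace bound covers the remaining $N$.

\emph{Lower bound.} Real eigenvalues are at least $\eta/\gamma_+$. Let
$(\lambda,u)$ solve \eqref{eq:pencil} with $\lambda\notin\RR$, and put
$r=\Re\lambda$. Since $\lambda^2+|\lambda|^2=2r\lambda$,
\[
(B-|\lambda|^2)u=\lambda\Gamma u-2r\lambda u .
\]
Apply Lemma \ref{lemm:obs} with $E=|\lambda|^2-\eta$, $f_0=\lambda\Gamma u$ and
$f_1=-2r\lambda u$. By \eqref{eq:vieta} we have $|\lambda|\lesssim1$,
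$|u(1)|^2\le2r/\gamma_-$ and $\|\Gamma u\|^2\le2\gamma_+r$. Thus
$1\lesssim N^3r+N^4r^2$, which forces $r\gtrsim N^{-3}$.
\end{proof}

\subsection{Higher-dimensional homogeneous networks}
If $\eta_x=\eta$ on $[N]^d$, then $B$ has the orthonormal eigenvectors
$\psi_{j_1}\otimes\dots\otimes\psi_{j_d}$, with eigenvalues
$\eta+\mu_{j_1}+\dots+\mu_{j_d}$.

\begin{prop}[Homogeneous network]\label{prop:network}
In the homogeneous case of Theorem \ref{theo:main}, we have
$\lambda_S\lesssim N^{-3}$, and \textup{(a)} and \textup{(b)} hold.
\end{prop}

\begin{proof}
The highest mode is $v=\psi_{N-1}^{\otimes d}$, and $\delta$ is the same as for
$d=1$. On each of the $2d$ faces of $\Lambda$, the sum of $|v|^2$ equals
$|\psi_{N-1}(1)|^2$. So $g\lesssim N^{-3}$, and the upper bound follows as
before.

(a) Expand $u,f_0,f_1$ in the basis $\psi_{j_2}\otimes\dots\otimes\psi_{j_d}$
of functions of $(x_2,\dots,x_d)$. The equation $(L-E)u=f_0+f_1$ splits into
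one-dimensional equations with the real energies
$E-\mu_{j_2}-\dots-\mu_{j_d}$. If $f_0$ is supported in
$\{x:x_1\in\{1,N\}\}$, then Lemma \ref{lemm:obs} applies to each of them.
Summing, we obtain \eqref{eq:obs} on $[N]^d$, with $\sum_{x_1=1}|u(x)|^2$ in
place of $|u(1)|^2$. With this replacement, the proof of the lower bound in
Proposition \ref{prop:chain} is unchanged.

(b) Since $\mu_j+\mu_{N-j}=4$, the $N-1$ vectors
$\psi_j\otimes\psi_{N-j}\otimes\psi_0^{\otimes(d-2)}$, $1\le j<N$, all have
eigenvalue $\eta+4$. If $|I|\le N-2$, some real unit vector $u$ in their span
vanishes on $I$. Then $\Gamma u=0$, so $\lambda=i\sqrt{\eta+4}$ solves
\eqref{eq:pencil}.
\end{proof}

\begin{rem}
In case (b) the energy $\langle p,u\rangle^2+(\eta+4)\langle q,u\rangle^2$ of
the mode $u$ is constant along every trajectory, so the network does not relax
to a unique steady state. For friction at the two corners there is an explicit
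undamped mode for every $N\ge2$, namely $\psi_1(x_1)-\psi_1(x_2)$.
\end{rem}

The next proposition is not needed for any bound on $\lambda_S$. It recovers
the two rates stated in \cite{BM}.

\begin{prop}[Damping of the highest mode]
In the homogeneous case of Theorem \ref{theo:main}, we have
$\Re\lambda_{\rm top}\asymp g$ for large $N$. In particular, \textup{(c)}
holds.
\end{prop}

\begin{proof}
We keep the notation of the proof of Lemma \ref{lemm:top}, with
$\lambda=\lambda_{\rm top}$, and have to show that $g\lesssim r$. From
$\langle Lw,w\rangle\le2\sum_x(\deg x)|w(x)|^2$, \eqref{eq:zeta} and
\eqref{eq:modes} we get
\[
2\sum_{x\in\partial\Lambda}|w(x)|^2\le\langle(4d-L)w,w\rangle
=\zeta+d(4-\mu_{N-1})\|w\|^2\lesssim\zeta .
\]
So $\langle\Gamma w,w\rangle\lesssim\zeta$. For large $N$, \eqref{eq:key} gives
$|\lambda^2+\omega^2|\le2\omega g\le\delta/2$. Testing \eqref{eq:pencil} against
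$w$ now yields
\[
\zeta=(\lambda^2+\omega^2)\|w\|^2-\lambda\langle\Gamma u,w\rangle
\le\zeta/2+C\sqrt{r\zeta},
\]
so that $\zeta\lesssim r$. As $\alpha v=u-w$, we conclude that
$g/2\le|\alpha|^2g\le2\langle\Gamma u,u\rangle+2\langle\Gamma w,w\rangle
\lesssim r$.

In (c) we have $g\asymp\sum_{x\in I}\prod_{l=1}^d|\psi_{N-1}(x_l)|^2$. By
\eqref{eq:modes}, a factor has order $N^{-3}$ if $x_l\in\{1,N\}$ and order
$N^{-1}$ if $x_l=\lceil N/2\rceil$.
\end{proof}

\subsection{Single impurities}

\begin{prop}[Impurity]
In the impurity case of Theorem \ref{theo:main},
\[
\lambda_S\le4\gamma_+n^{3/2}\theta_\varepsilon^{N/2-1}\lesssim e^{-cN}.
\]
\end{prop}

\begin{proof}
Let $E>0$ be the lowest eigenvalue of $B$, with unit eigenvector $u$. It is at
most the diagonal entry of $B$ at $o$, so
$E\le\eta_o+2d\le\eta_x-\varepsilon$ for $x\ne o$. Since
$(\deg x+\eta_x-E)u(x)=\sum_{y\sim x}u(y)$, Lemma \ref{lemm:max} applies to
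$|u|$, with $S=\{o\}$ and $t=\varepsilon$. It gives
$|u|\le\theta_\varepsilon^{N/2-1}$ on $\partial\Lambda$, and hence
$\|\Gamma u\|\le\gamma_+\sqrt n\,\theta_\varepsilon^{N/2-1}$. Now apply Lemma
\ref{lemm:trial}.
\end{proof}

\subsection{Disordered networks}
Let $a=\min\supp\rho>0$ and $V_x=\eta_x-a\ge0$. We fix the number $t\in(0,1)$
provided by Lemma \ref{lemm:dec}, and put $s=1-t$.

\begin{lemm}\label{lemm:green}
Let $E\in[a,a+t]$ and $\kappa>0$, and let $\varphi$ be a deterministic unit
vector. Then $u=(B-E-i\kappa)^{-1}\varphi$ satisfies
\[
\EE|u(x)|^s\le t^{-1}\theta_t^{\dist(x,\supp\varphi)} .
\]
\end{lemm}

\begin{proof}
The equation for $u$ at $x$ and the subadditivity of $h\mapsto h^s$ give
\begin{equation}\label{eq:sub}
(\deg x+V_x-t)^s|u(x)|^s\le\sum_{y\sim x}|u(y)|^s+|\varphi(x)|^s .
\end{equation}
Let $G$ be the resolvent $(B-E-i\kappa)^{-1}$ with $V_x$ set to zero. Then
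$u(x)=(G\varphi)(x)-V_xG(x,x)u(x)$ and $\Im G(x,x)>0$. So
$u(x)=\alpha/(V_x-\beta)$, where $\alpha\in\CC$ and $\beta\notin\RR$ depend
only on the $V_y$ with $y\ne x$. Put $f(x)=\EE|u(x)|^s\le\kappa^{-s}$. We take
expectations in \eqref{eq:sub}, integrating first over $V_x$ by Lemma
\ref{lemm:dec}, and obtain
\[
(\deg x+t)f(x)\le\sum_{y\sim x}f(y)+|\varphi(x)|^s .
\]
At a maximum point of $f$ this gives $t\max f\le1$. Now apply Lemma
\ref{lemm:max} with $S=\supp\varphi$.
\end{proof}

At an energy close to an eigenvalue, the vector $u$ has a large norm but is
typically still small on the boundary. This makes it a good trial vector.

\begin{prop}[Disorder]
The assertion of Theorem \ref{theo:main} on random pinning holds.
\end{prop}

\begin{proof}
Fix an integer $\ell\ge16d/t$, and let $N$ be so large that $N\ge\ell$ and
$\kappa:=\theta_t^{N/4}\le t/2$. Choose $\lfloor N/\ell\rfloor$ disjoint cubes
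$Q$ of $\ell^d$ sites inside $\{x:\|x\|_\infty\le N/2\}$. Put
$\varphi_Q=\ell^{-d/2}\mathbf 1_Q$ and
\[
u_{Q,E}=(B-E-i\kappa)^{-1}\varphi_Q,\qquad
Y=\sum_Q\int_a^{a+t}\sum_{x\in\partial\Lambda}|u_{Q,E}(x)|^s\,dE .
\]
Lemma \ref{lemm:green} gives $\EE Y\le Nn\theta_t^{N/2}=Nn\kappa^2$. Call $Q$
\emph{low} if $V_x\le t/8$ for all $x\in Q$. The cubes are low independently,
each with the same probability $p_0$, which is positive since $a\in\supp\rho$.
Hence, outside an event of probability at most
\begin{equation}\label{eq:prob}
Nn\kappa+(1-p_0)^{\lfloor N/\ell\rfloor},
\end{equation}
we have $Y<\kappa$ and some cube $Q$ is low. Fix such an outcome and such a
cube.

We have $B\ge a$ and
$\langle(B-a)\varphi_Q,\varphi_Q\rangle\le2d/\ell+t/8\le t/4$. So the
eigenvalues of $B$ in $[a,a+t/2]$ carry at least half of $\|\varphi_Q\|^2$. One
of them, $E_0$, therefore has a unit eigenvector $v$ with
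$|\langle\varphi_Q,v\rangle|^2\ge1/(2n)$. Since $Y<\kappa$, there is an
$E\in[E_0,E_0+\kappa]$ for which $u=u_{Q,E}$ satisfies
$\sum_{x\in\partial\Lambda}|u(x)|^s\le1$, and so also
$\sum_{x\in\partial\Lambda}|u(x)|^2\le1$. Together with the spectral theorem,
this gives
\[
\|\Gamma u\|\le\gamma_+,\qquad\|(B-E)u\|\le1,\qquad
\|u\|\ge\frac{|\langle\varphi_Q,v\rangle|}{|E_0-E-i\kappa|}
\ge\frac1{2\kappa\sqrt n}.
\]
By Lemma \ref{lemm:trial}, $\lambda_S\le8n^{3/2}(a^{-1/2}+\gamma_+)\kappa$. As
$n=(2N+1)^d$, both this bound and \eqref{eq:prob} are at most $e^{-cN}$ for
large $N$. The almost sure statement follows from the Borel--Cantelli lemma.
\end{proof}

Together with the lemma below, this completes the proof of Theorem
\ref{theo:main}.

\appendix
\section{Decoupling at the edge of the support}

\begin{lemm}\label{lemm:dec}
Let $\rho\in C_c(0,\infty)$ be a probability density, let $a=\min\supp\rho$,
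and let $V$ have density $\rho(a+\cdot)$. There is $t\in(0,1)$ such that, with
$s=1-t$,
\[
\EE\,\frac{(k+V-t)^s}{|V-\beta|^s}\ge(k+t)\,\EE\,\frac1{|V-\beta|^s}
\qquad\text{for all }1\le k\le2d,\ \beta\in\CC\setminus\RR .
\]
\end{lemm}

\begin{proof}
Choose $b\ge1$ with $0\le V\le b$, put $A=2+(2d+b)^2$, and let $0<t<1/A$. For
$h>0$ we have $h^s=he^{-t\log h}\ge h-th\log h\ge h-th^2$. Taking $h=k+V-t$
gives
\[
(k+V-t)^s-(k+t)\ge V-At .
\]
It therefore suffices to show that $\EE[(V-At)w(V)]\ge0$, where
\[
w(v)=\frac{D^s}{|v-\beta|^s},\qquad D=\max_{0\le v\le b}|v-\beta| .
\]
On $[0,b]$ we have $|v-\beta|\le D\le|v-\beta|+b$, and hence
$0\le w(v)-1\le b|v-\beta|^{-s}$. Let $\rho_t$ be the maximum of $\rho$ on
$[a,a+At]$. Since
$\int_0^{At}|v-\beta|^{-s}\,dv\le\int_{-1}^1|v|^{-s}\,dv=2/t$, we find
\begin{align*}
\EE[(V-At)w(V)]
&\ge\EE V-At-At\,\EE\bigl[(w(V)-1)\mathbf 1_{V\le At}\bigr]\\
&\ge\EE V-At-2Ab\rho_t .
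\end{align*}
The last expression does not depend on $k$ or $\beta$. As $\rho$ is continuous
and $\rho(a)=0$, it tends to $\EE V>0$ as $t\to0$.
\end{proof}

\end{document}
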